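\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb,mathtools}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{Lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{Remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\ran}{\operatorname{ran}}
\allowdisplaybreaks

\title[Fluctuations of rectangular matrix additions]{Fluctuations of Rectangular Matrix Additions\\ in Low and High Temperatures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the fluctuations of the $\beta$-addition of two $N\times M$ matrices with prescribed singular values. For all $M\ge N$ we prove a central limit theorem as $\beta\to\infty$, with an explicit covariance whose rank we determine. This solves a problem of Xu, who treated $N=1$. The addition is not known to be a probability measure, so even the positivity of the covariance needs proof. We obtain it, for every $\beta>0$, from an exact formula for the second moment of the characteristic polynomial. For generic inputs we also show that the addition agrees with a probability measure on all polynomials of degree up to a constant times $\beta^{1/3}$. Finally, the duality between low and high temperatures is extended to joint cumulants of all orders.
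\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview}
The sum of two independent invariant random matrices is described, in large dimension, by the free convolution or by its rectangular version \cite{B}. Multivariate Bessel functions extend this addition from real, complex and quaternionic matrices to every inverse temperature $\beta=2\theta>0$. Two further limit regimes then appear: low temperature, where $\theta\to\infty$ in fixed dimension, and high temperature, where $\theta$ is of the order of the inverse dimension.

For self-adjoint matrices, the laws of large numbers in these regimes are due to Gorin--Marcus \cite{GM} and to Benaych-Georges--Cuenca--Gorin \cite{BCG}. For rectangular matrices, both were proved by Xu \cite[Theorems 1.6 and 1.12]{X}, who also matched the two limits under a change of parameters. Laws of large numbers at fixed temperature were obtained later in \cite{CX,Y}.

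Less is known about fluctuations. In low temperature they are understood for models with an explicit density or dynamics, such as the classical ensembles and the corners process \cite{DE,GM,GK,NTW}. The question for additions was raised in \cite{GM}. In the rectangular setting it was answered for $1\times M$ matrices in \cite[Theorem 3.4]{X}, and general $N$ was left open in \cite[Remark 3.5]{X}. The recent paper \cite{X2} proves central limit theorems for self-adjoint additions as $N\to\infty$, at fixed and at high temperature. They are stated in terms of moments, with no positivity imposed on the covariance. Second moments for the finite free multiplicative convolution are computed, in the unitary case, in \cite{GP}.

This paper settles the low temperature problem for all rectangular additions, including the positivity and the rank of the covariance.

\subsection{Rectangular matrix addition}
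Fix integers $M\ge N\ge1$ and $\vec a,\vec b\in\R^N_{\ge0}$. Following \cite[Definition 1.5]{X}, the sum $\vec c=\vec a\boxplus^\theta_{N,M}\vec b$ is defined by
\begin{equation}\label{eq:def}
\E\,B(\vec c,x)=B(\vec a,x)\,B(\vec b,x),
\end{equation}
where $B$ is the type BC Bessel function recalled in Section~\ref{sec:pre}. For $\theta=\frac12,1,2$, the vector $\vec c$ consists of the singular values of a sum of two independent invariant matrices. For other $\theta$, the symbol $\E$ stands for a generalized function, whose positivity is conjectural (see \cite{RV} for a survey). Covariances and joint cumulants $\kappa_r$ are defined from moments by the usual algebraic formulas.

Throughout we write
\[
\eps=\theta^{-1},\qquad X_i=a_i^2,\qquad Y_i=b_i^2,\qquad \chi_c(z)=\prod_{i=1}^N(z-c_i^2).
\]
By \cite[Theorem 3.2]{X}, $P_{N,M}(z)=\E\chi_c(z)$ does not depend on $\theta$. It is the rectangular finite free convolution of \cite{GrM}. The low temperature law of large numbers says that $\chi_c\to P_{N,M}$ in moments.

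Some singular values of the sum are not random. Let $\rho_a$, $\rho_b$ be the numbers of nonzero entries of $\vec a$, $\vec b$. The addition is commutative, so we assume $\rho_a\ge\rho_b$. Let $m_\alpha$ be the multiplicity of $\alpha$ in $\vec a$, and put
\[
F(z)=z^{(N-\rho_a-\rho_b)_+}\prod_{\alpha>0}(z-\alpha^2)^{(m_\alpha-2\rho_b)_+},\qquad
\mathcal V=\{f\in\R[z]:\ \deg f<N,\ F\text{ divides }f\}.
\]
Note that $F=1$ whenever $2\rho_b\ge N$, and in particular when all $a_i,b_i$ are positive.

\subsection{Low temperature behavior}
Identify a polynomial of degree less than $N$ with its vector of coefficients, and set
\[
\xi=\sqrt\theta\,(\chi_c-P_{N,M}).
\]

\begin{thm}[central limit theorem]\label{thm:clt}
For all $M\ge N$ and all $\vec a,\vec b$, there is a real centered Gaussian vector $Z\in\R^N$ such that, as $\theta\to\infty$, all moments of $\xi$ converge to those of $Z$, and
\[
\E\,e^{t\cdot\xi}\longrightarrow\E\,e^{t\cdot Z}\qquad\text{locally uniformly in }t\in\C^N.
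\]
The covariance of $Z$ is the explicit finite sum \eqref{eq:Sigma}. The support of $Z$ is exactly $\mathcal V$. In particular, $Z$ is nondegenerate if and only if $F=1$.
\end{thm}

The fact that the limiting covariance belongs to an actual Gaussian law comes from a statement valid at every temperature.

\begin{thm}[positivity of the covariance]\label{thm:psd}
For every $\theta>0$, the covariance matrix of the coefficients of $\chi_c$ is positive semidefinite, and its range is $\mathcal V$.
\end{thm}

The Gaussian approximation also holds with a relative error, for test polynomials of growing degree. This yields a finite-degree form of the positivity conjecture.

\begin{thm}\label{thm:relative}
Suppose $F=1$. There are $C,\eta>0$, depending only on $N,M,\vec a,\vec b$, such that the following hold whenever $1\le n\le\eta\,\theta^{1/3}$.
\begin{itemize}
\item[(a)] Every real polynomial $g$ on $\R^N$ of degree at most $n$ satisfies
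\[
|\E g(\xi)-\E g(Z)|\le C\,n^{3/2}\theta^{-1/2}\;\E|g(Z)|.
\]
\item[(b)] If the roots of $P_{N,M}$ are distinct and positive, there is a probability measure $\nu$ on $\R_{>0}^N$ such that $\E f(c_1^2,\dots,c_N^2)=\int f\,d\nu$ for all symmetric polynomials $f$ of degree at most $n$ in each variable.
\end{itemize}
\end{thm}

The hypotheses of (b) hold for generic $\vec a,\vec b$, since $P_{N,M}$ has nonnegative roots \cite{GrM} and equals $\prod_i(z-X_i)$ when $\vec b=0$.

\begin{Remark}
Suppose that the roots $z_1,\dots,z_N$ of $P_{N,M}$ are distinct. Linearizing in the coefficients of $\chi_c$, Theorem~\ref{thm:clt} gives, for every symmetric polynomial $f$, the convergence in moments
\[
\sqrt\theta\,\bigl(f(c^2)-f(z_1,\dots,z_N)\bigr)\longrightarrow-\sum_i\partial_if(z_1,\dots,z_N)\,\frac{Z(z_i)}{P_{N,M}'(z_i)}.
\]
Thus $-Z(z_i)/P'_{N,M}(z_i)$ is the fluctuation of the $i$th squared singular value.
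\end{Remark}

\subsection{A match between low and high temperature fluctuations}
Let $p_k$ be the $k$th power sum, and write $p^a=(p_k(X))_{k\ge1}$, $p^b=(p_k(Y))_{k\ge1}$.

\begin{thm}\label{thm:dual}
Fix $k_1,\dots,k_r\ge1$. There is a polynomial $K(\eps,N,M;p^a,p^b)$ in $p^a,p^b$, whose coefficients are rational in $(\eps,N,M)$ and regular at $(0,N,M)$ whenever $N,M\notin\{0,1,\dots,\sum_ik_i-1\}$, with the following property. For integers $M\ge N\ge\sum_ik_i$, the joint cumulant $\kappa_r$ of $p_{k_1}(c^2),\dots,p_{k_r}(c^2)$ is
\begin{equation}\label{eq:dual}
\kappa_r=\theta^{1-r}K(\theta^{-1},N,M;p^a,p^b)=(-1)^r\theta^{-1}K(\theta,-\theta N,-\theta M;-\theta p^a,-\theta p^b).
\end{equation}
Consequently $\theta^{r-1}\kappa_r\to K(0,N,M;p^a,p^b)$ in low temperature. In the regime $N\to\infty$, $N\theta\to\gamma>0$, $M\theta\to q\gamma$, with deterministic inputs such that $p^a/N\to m^a$ and $p^b/N\to m^b$ entrywise,
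\[
N^{-1}\kappa_r\longrightarrow(-1)^r\gamma^{-1}K(0,-\gamma,-q\gamma;-\gamma m^a,-\gamma m^b).
\]
\end{thm}

For $r=1$ this is the match $N\leftrightarrow-\gamma$ observed in \cite[Theorem 6.1]{X}. For $r\ge2$ it shows that, in high temperature, the joint moments of $N^{-1/2}(p_k(c^2)-\E p_k(c^2))$ converge and obey Wick's formula. Their limiting covariance is the analytic continuation of the low temperature one.

We do not prove the full positivity conjecture, nor that the high temperature covariance is positive semidefinite. At any values of $\theta\to\infty$ for which $\vec c$ is a genuine random vector, Theorem~\ref{thm:clt} is convergence in distribution.

\subsection{Techniques and difficulties}
The main difficulty is Theorem~\ref{thm:psd}. Jack duality turns $\E[\chi_c(z)\chi_c(w)]$ into a problem in two variables with parameter $\eps$, which we solve with spherical harmonics on $\R^{2\eps}$. The answer is a sum of squares weighted by the dimensions of the spaces of harmonics. For $2\eps<1$, that is for $\theta>2$, these ``dimensions'' are negative in every degree $l\ge2$. Their partial sums remain positive, so we sum by parts. The monotonicity that this requires is a frame inequality for Specht modules, which we apply to the rows of one summand and to the columns of the other.

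The higher cumulants are handled by a formal WKB expansion of the Dunkl operators. Bounds of order $\theta^{1-r}$ are familiar for Jack polynomials themselves \cite{DF}. We make ours quantitative in $r$ by letting $\eps$ be complex and using the Schwarz lemma. The use of Jack duality to exchange $\theta$ and $\theta^{-1}$ is classical, see e.g.\ \cite{De}.

\subsection{Summary of the paper}
Section~\ref{sec:pre} fixes notation. Section~\ref{sec:cov} computes the covariance and proves Theorem~\ref{thm:psd}. Theorems~\ref{thm:clt} and~\ref{thm:relative} are proved in Section~\ref{sec:low}, and Theorem~\ref{thm:dual} in Section~\ref{sec:dual}.

\section{Bessel functions and Dunkl operators}\label{sec:pre}

\subsection{Symmetric polynomials}
Let $P_\lambda=P_\lambda(\cdot;\theta)$ be the monic Jack polynomials and $Q_\lambda=b_\lambda P_\lambda$ their duals. Here $b_\lambda$ is the product, over the boxes of $\lambda$, of
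\begin{equation}\label{eq:box}
\frac{\eps\,\mathrm{arm}+\mathrm{leg}+1}{\eps\,\mathrm{arm}+\mathrm{leg}+\eps}.
\end{equation}
We use the following facts from \cite[Chapter VI, Sections 5--7 and 10]{M}. The automorphism $p_k\mapsto-\eps p_k$ sends $P_\lambda(\cdot;\theta)$ to $(-1)^{|\lambda|}Q_{\lambda'}(\cdot;\eps)$, and
\begin{equation}\label{eq:cauchy}
\prod_{i,k}(1-X_i\zeta_k)=\sum_\lambda(-1)^{|\lambda|}P_\lambda(X;\theta)P_{\lambda'}(\zeta;\eps).
\end{equation}
The same constants $f^\lambda_{\mu\nu}$, which vanish unless $\mu,\nu\subset\lambda$ and $|\mu|+|\nu|=|\lambda|$, appear in the three expansions
\begin{gather*}
Q_\mu Q_\nu=\sum_\lambda f^\lambda_{\mu\nu}Q_\lambda,\qquad
P_\lambda(X,Y)=\sum_{\mu,\nu}f^\lambda_{\mu\nu}P_\mu(X)P_\nu(Y),\\
P_{\mu'}(\cdot;\eps)P_{\nu'}(\cdot;\eps)=\sum_\lambda f^\lambda_{\mu\nu}P_{\lambda'}(\cdot;\eps).
\end{gather*}
Finally, the coefficients in the Pieri rule for $e_kP_\mu$, and the weights in the tableau formula for $P_\lambda$, are products of the factors \eqref{eq:box} and of their inverses.

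\subsection{Type BC Bessel functions and moments}
Put
\[
[s]_\lambda=\prod_{(i,j)\in\lambda}\bigl(s-i+1+\eps(j-1)\bigr),\qquad\tau_\lambda=[N]_\lambda[M]_\lambda.
\]
In this notation, \cite[Definition 2.5]{X} reads
\begin{equation}\label{eq:bessel}
B(\vec a,\theta x)=\sum_{l(\lambda)\le N}\frac{P_\lambda(X)\,Q_\lambda(x^2/4)}{\tau_\lambda}.
\end{equation}
Hence \eqref{eq:def} gives, as in \cite[Proposition 2.16]{X},
\begin{equation}\label{eq:mom}
\E P_\lambda(c^2)=\sum_{\mu,\nu}f^\lambda_{\mu\nu}\frac{\tau_\lambda}{\tau_\mu\tau_\nu}P_\mu(X)P_\nu(Y),\qquad l(\lambda)\le N.
\end{equation}
All moments are therefore rational functions of $\eps$. For $\theta\ge1$ the generalized function $\E$ is compactly supported \cite[Section 1.2]{X}, so $\E e^{t\cdot\xi}$ is the sum of its moment series.

\subsection{Type BC Dunkl operators}
The Dunkl operators, multiplied by $\eps$, are
\[
T_i=\eps\partial_i+\Bigl(M-N+1-\frac\eps2\Bigr)\frac{1-\sigma_i}{x_i}+\sum_{j\ne i}\Bigl(\frac{1-\sigma_{ij}}{x_i-x_j}+\frac{1-\sigma_i\sigma_j\sigma_{ij}}{x_i+x_j}\Bigr),
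\]
where $\sigma_i$ changes the sign of $x_i$ and $\sigma_{ij}$ exchanges $x_i$ and $x_j$. They commute. For a symmetric polynomial $f$, put $H_f=f(T_1^2,\dots,T_N^2)$. Then \cite[Theorem 2.14]{X}
\begin{equation}\label{eq:eigen}
H_f\,B(\vec a,\theta x)=f(X)\,B(\vec a,\theta x).
\end{equation}

\section{Covariance at fixed temperature}\label{sec:cov}

\subsection{Main formula}
Let $\mathcal P_n$ be the space of real polynomials of degree at most $n$. It carries the bilinear convolution determined by $(x+s)^n*(x+t)^n=(x+s+t)^n$. On $\mathcal P_n\otimes\mathcal P_{n'}$, with variables $x,y$, we convolve in both variables. For $f_1,f_2,g_1,g_2$ in this space, set
\[
(f_1\otimes f_2)\circledast(g_1\otimes g_2)=(f_1*g_1)(z,1)\,(f_2*g_2)(w,1),
\]
and extend bilinearly. We write $\Gamma\succeq0$ if $\Gamma=\sum_if_i\otimes f_i$. The range $\ran\Gamma$ is then the span of the $f_i$. If $\Gamma,\Gamma'\succeq0$, then $\Gamma\circledast\Gamma'\succeq0$, and its range is spanned by the polynomials $(f*g)(z,1)$ with $f\in\ran\Gamma$, $g\in\ran\Gamma'$.

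For $S\subset[N]$, consider the multi-affine polynomial
\[
\psi^a_S=\prod_{i\in[N]\setminus S}(x_iy_i-X_i)\prod_{i=N+1}^My_i.
\]
To \emph{contract} a pair $\{i<k\}$ in $x$ means to apply $\partial_{x_i}-\partial_{x_k}$ and set $x_i=x_k=0$, and likewise in $y$. A \emph{matching} is a set of disjoint pairs. Given matchings $\pi$ in $[N]\setminus S$ and $\pi'$ in $[M]\setminus S$, contract $\psi^a_S$ along $\pi$ in $x$ and along $\pi'$ in $y$. Then set all remaining $x_i$ equal to $x$ and all remaining $y_i$ equal to $y$. Call the result $\psi^a_{S,\pi,\pi'}(x,y)$.

\begin{Definition}\label{def:data}
Let $0\le m\le N$ and $0\le m'\le M$ have the same parity. Put
\[
n=N-m,\qquad n'=M-m',\qquad I=\{d:\ 0\le d\le\min(m,m'),\ d\equiv m\bmod2\}.
\]
For $d\in I$, let $j=(m-d)/2$, $j'=(m'-d)/2$, and $X_S=\prod_{i\in S}X_i$. Define
\begin{gather*}
\Gamma^a_d=\sum_{|S|=d,\ |\pi|=j,\ |\pi'|=j'}X_S\;\psi^a_{S,\pi,\pi'}\otimes\psi^a_{S,\pi,\pi'}\ \in(\mathcal P_n\otimes\mathcal P_{n'})^{\otimes2},\\
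L_d=\frac{d!\,j!}{(n'+2)_{j'}}\,\Gamma^a_d,\qquad R_d=\frac{d!\,j'!}{(n+2)_j}\,\Gamma^b_d,
\end{gather*}
where $\Gamma^b_d$ is built in the same way from $Y$, and $(s)_j$ is the rising factorial. Set $L_d=R_d=0$ for $d>\min(m,m')$.

For $l\in I$, give each $d=l+2i=m-2j$ with $i,j\ge0$ the weight
\begin{equation}\label{eq:weight}
\frac1{j!\,(n+2)_j\;i!\,(\eps+l)_i}.
\end{equation}
Let $W(l)$ be the total weight, and let $G(l,\cdot)$ be the distribution function of the normalized weights. We put $G(l,d)=0$ whenever $l>d$. Define $W'$, $G'$ in the same way from $(n',m')$. For $d,d'\in I$, set
\[
c(d,d')=\sum_{l\in I}\frac{(2\eps)_l}{l!}\bigl[G(l,d)G'(l,d')-G(l+2,d)G'(l+2,d')\bigr].
\]
The dependence of these objects on $(m,m')$ is left implicit.
\end{Definition}

\begin{thm}\label{thm:formula}
For every $\theta>0$,
\begin{equation}\label{eq:formula}
\E[\chi_c(z)\chi_c(w)]=\sum_{m,m'}\frac{n!\,n'!}{N!\,M!}\sum_{d,d'\in I}c(d,d')\,(L_d-L_{d+2})\circledast(R_{d'}-R_{d'+2}).
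\end{equation}
The term $m=m'=0$ equals $P_{N,M}(z)P_{N,M}(w)$.
\end{thm}

Only the scalars $c(d,d')$ depend on $\theta$. We will see that, for $(m,m')\ne(0,0)$, the limit $\hat c(d,d')=\lim_{\eps\to0}c(d,d')/\eps$ exists. The limiting covariance is therefore
\begin{equation}\label{eq:Sigma}
\Sigma(z,w)=\sum_{(m,m')\ne(0,0)}\frac{n!\,n'!}{N!\,M!}\sum_{d,d'\in I}\hat c(d,d')\,(L_d-L_{d+2})\circledast(R_{d'}-R_{d'+2}).
\end{equation}

\begin{ex}
For $N=1$ we get $\Sigma=2X_1Y_1/M$, as in \cite[Theorem 3.4]{X}. For $N=2$, write $D_X=(X_1-X_2)^2$ and $E_X=X_1X_2$, and similarly for $Y$. Then
\begin{align*}
\Sigma(z,w)={}&\frac1M\sum_{i,k=1}^2X_{3-i}Y_{3-k}(z-X_i-Y_k)(w-X_i-Y_k)+\frac{(M-1)(M^2-M+2)}{8M^3}D_XD_Y\\
&+\frac{M-1}{M^3}(D_XE_Y+E_XD_Y)+\frac{4M^2-6M+4}{M^3(M-1)}E_XE_Y.
\end{align*}
\end{ex}

\subsection{Proof of Theorem~\ref{thm:formula}}
Both sides of \eqref{eq:formula} are rational in $\eps$, so we may assume that $\delta=2\eps$ is an integer and $\delta\ge3$. For $x=(x_1,x_2,x_\perp)\in\C^2\oplus\C^\delta$, put
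\[
\Delta(x)=x_1x_2-x_\perp\cdot x_\perp,\qquad\langle x,y\rangle=x_1y_1+x_2y_2+2x_\perp\cdot y_\perp,\qquad\tilde x=(x_2,x_1,-x_\perp).
\]
Thus $\Delta(x+s)=\Delta(x)+\langle\tilde x,s\rangle+\Delta(s)$. For a polynomial $f$, write $f(\partial)=f(\partial_1,\partial_2,\frac12\nabla_\perp)$. Let $\mathcal R_N$ be the span of the translates of $\Delta^N$, which is the space of all $f(\partial)\Delta^N$. It carries the convolution
\[
f(\partial)\Delta^N\star g(\partial)\Delta^N=(fg)(\partial)\Delta^N.
\]
Define
\[
\Psi_a(x,y)=\Delta(y)^{M-N}\prod_{i=1}^N\bigl(\Delta(x)\Delta(y)-X_i\langle x,y\rangle+X_i^2\bigr).
\]
At $x=(z,w,0)$ and $y=(1,1,0)$, the polynomial $\Psi_c$ equals $\chi_c(z)\chi_c(w)$.

\begin{Lemma}\label{lem:star}
We have $\Psi_a\in\mathcal R_N\otimes\mathcal R_M$ and $\E\Psi_c=\Psi_a\star\Psi_b$.
\end{Lemma}

\begin{proof}
Direct differentiation gives $\Delta(\partial)\Delta^s=s(s+\eps)\Delta^{s-1}$. Let $f_0$ be homogeneous of degree $l$ and harmonic, meaning that $\Delta(\partial)f_0=0$. Then
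\[
f_0(\partial)\Delta^s=s(s-1)\cdots(s-l+1)\,\Delta^{s-l}f_0(\tilde x).
\]
Indeed, this is clear for $f_0=\langle\cdot,h\rangle^l$ with $\Delta(h)=0$, and such powers span the harmonic polynomials. Hence, for $f=\Delta^kf_0$ and $\lambda'=(k+l,k)$,
\begin{equation}\label{eq:cayley}
f(\partial)\Delta^s=[s]_\lambda\,\Delta^s\,f\bigl(\tilde x/\Delta(x)\bigr).
\end{equation}
This is the rank two case of a formula of Faraut and Kor\'anyi \cite{FK}.

For a symmetric polynomial $\phi(\zeta_1,\zeta_2)$, define $\phi[x,y]$ by substituting $\zeta_1+\zeta_2=\langle x,y\rangle$ and $\zeta_1\zeta_2=\Delta(x)\Delta(y)$. We have $P_{(k+l,k)}(\zeta;\eps)=(\zeta_1\zeta_2)^kP_{(l)}(\zeta;\eps)$, and $P_{(l)}[x,y]$ is proportional to the coefficient of $t^l$ in
\[
\bigl(1-t\langle x,y\rangle+t^2\Delta(x)\Delta(y)\bigr)^{-\eps}=\Bigl(t^2\Delta(y)\,\Delta\Bigl(x-\frac{\tilde y}{t\Delta(y)}\Bigr)\Bigr)^{-\eps}.
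\]
Since $\Delta^{-\eps}$ is harmonic, $P_{(l)}[x,y]$ is harmonic in $x$, and by symmetry in $y$. So \eqref{eq:cayley} applies in both variables:
\[
P_{\lambda'}[\partial_x,\partial_y]\,\Delta(x)^N\Delta(y)^M=\tau_\lambda\,\Delta(x)^N\Delta(y)^M\,P_{\lambda'}\Bigl[\frac{\tilde x}{\Delta(x)},\frac{\tilde y}{\Delta(y)}\Bigr].
\]
Together with \eqref{eq:cauchy}, this gives
\[
\Psi_a=\Phi_a[\partial_x,\partial_y]\,\Delta(x)^N\Delta(y)^M,\qquad\Phi_a=\sum_{\lambda\subset(2^N)}(-1)^{|\lambda|}\tau_\lambda^{-1}P_\lambda(X;\theta)P_{\lambda'}(\zeta;\eps).
\]
By \eqref{eq:mom}, $\Phi_a\Phi_b-\E\Phi_c$ is a combination of the $P_{\lambda'}(\zeta;\eps)$ with $l(\lambda)>N$. For these $\tau_\lambda=0$, so they annihilate $\Delta(x)^N\Delta(y)^M$.
\end{proof}

We next express $\star$ through $*$. Take variables $u=(u_0,u_1,u_2,u_3,u_\perp)$, and put
\[
\fq=u_0u_3-u_1u_2,\qquad\fp=u_\perp\cdot u_\perp,\qquad\Box=\partial_{u_0}\partial_{u_3}-\partial_{u_1}\partial_{u_2}.
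\]
The substitution $u(x)=(1,x_1,x_2,\Delta(x),x_\perp)$ parametrizes the quadric $\fq+\fp=0$. It identifies forms of degree $N$, modulo $\fq+\fp$, with polynomials in $x$.

Let $h(u_0,\dots,u_3)$ be a form of degree $n$ with $\Box h=0$, and write $\underline h=h(1,x_1,x_2,x_1x_2)\in\mathcal P_n\otimes\mathcal P_n$. Let $U(u_\perp)$ be a harmonic form of degree $l$. We have
\begin{equation}\label{eq:sl2}
\Box(\fq^jh)=j(j+n+1)\fq^{j-1}h,\qquad\tfrac14\nabla_\perp^2(\fp^iU)=i(i+l+\eps-1)\fp^{i-1}U.
\end{equation}
Modulo $\fq+\fp$, the products $hU\fp^J$ with $n+l+2J=N$ span the forms of degree $N$.

\begin{Lemma}\label{lem:branch}
These products lie in $\mathcal R_N$. The convolution of $hU\fp^J$ and $h'U'\fp^{J'}$ vanishes at $(z,w,0)$ unless $(n,l)$ is the same for both. In that case it equals
\[
\frac{n!}{N!}\cdot\frac{(-1)^l(\eps)_l}{W(l)}\,\Bigl(\int UU'\Bigr)\,(\underline h*\underline h')(z,w).
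\]
The integral is the average over the unit sphere of $\R^\delta$, and $W(l)$ corresponds to $m=N-n$.
\end{Lemma}

\begin{proof}
Define a symmetric bilinear form $\mathfrak B$ on linear forms by $\mathfrak B(u_0,u_3)=\mathfrak B(u_1,u_2)=1$ and $\mathfrak B(u_\perp^i,u_\perp^i)=-\frac12$, all other pairings of coordinates being zero. Extend it to products of linear forms by taking permanents. The adjoints of multiplication by $\fq$ and by $\fp$ are $\Box$ and $\frac14\nabla^2_\perp$.

Let $\ell_s$ be the linear form that corresponds to $\Delta(x+s)$. For every form $g$ of degree $N$,
\[
\mathfrak B(\ell_s^N,g)=N!\,g(u(s)).
\]
So the $\ell_s^N$ span the annihilator of the multiples of $\fq+\fp$, which is the kernel of $\Box+\frac14\nabla_\perp^2$. Convolution with $\Delta(\cdot+s)^N$ is translation by $s$. Hence $(f\star g)(0)=\mathfrak B(f,g)/N!$ whenever $f$ lies in this kernel and $g\in\mathcal R_N$.

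By \eqref{eq:sl2}, the form
\[
f=\frac{hU}{W(l)}\sum_{i+j=J}\frac{(-\fq)^j\,\fp^i}{j!\,(n+2)_j\;i!\,(\eps+l)_i}
\]
lies in the kernel, and it is congruent to $hU\fp^J$. This proves the first claim. Only the term $j=0$ pairs nontrivially with $h'U'\fp^{J'}$, because $\Box h'=0$. By \eqref{eq:sl2} again, the pairing is zero unless $(n,l)$ agree, and then it equals $\mathfrak B(h,h')\mathfrak B(U,U')/W(l)$.

The standard formula $U(\nabla_\perp)U'=2^l(\eps)_l\int UU'$ gives $\mathfrak B(U,U')=(-1)^l(\eps)_l\int UU'$. Also $\mathfrak B(h,h')=n!\,(\underline h*\underline h')(0,0)$, as one checks on the spanning set $\ell_s^n$ with $s_\perp=0$. This proves the lemma at the origin. Translation by $(z,w,0)$ is a linear change of $u_0,\dots,u_3$ that preserves $\fq$ and translates $\underline h$. The general case follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:formula}]
Use $v,\fq',\fp',\Box'$ for the objects attached to the variable $y$. Then
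\begin{gather*}
\Psi_a=\sum_{S\subset[N]}(-2u_\perp\cdot v_\perp)^{|S|}X_S\,g_S,\\
g_S=v_3^{M-N}\prod_{i\in[N]\setminus S}\bigl(u_3v_3-X_i(u_1v_1+u_2v_2)+X_i^2u_0v_0\bigr).
\end{gather*}
Write $g_S=\sum_{j,j'}\fq^j\fq'^{\,j'}h_{S,j,j'}$, where $h_{S,j,j'}$ is killed by $\Box$ and by $\Box'$. We compute $\Box^j\Box'^{\,j'}g_S$ on $\fq=\fq'=0$ in two ways.

By \eqref{eq:sl2}, it is $j!\,(n+2)_j\,j'!\,(n'+2)_{j'}\,\underline h_{S,j,j'}$. On the other hand, $g_S$ is obtained from $\psi^a_S\otimes\psi^a_S$ by replacing $x_i^\alpha\otimes x_i^{\alpha'}$ with $u_{\alpha+2\alpha'}$ and $y_i^\alpha\otimes y_i^{\alpha'}$ with $v_{\alpha+2\alpha'}$, for $\alpha,\alpha'\in\{0,1\}$, and multiplying over $i$. On a product of linear forms, $\Box$ acts as a sum over pairs of factors. On each pair it acts as the contraction in both tensor copies. So the same quantity equals
\[
j!\,j'!\sum_{|\pi|=j,\ |\pi'|=j'}\psi^a_{S,\pi,\pi'}(x_1,y_1)\,\psi^a_{S,\pi,\pi'}(x_2,y_2).
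\]
Comparing the two expressions,
\[
\sum_{|S|=d}X_S\,\underline h_{S,j,j'}=\frac{\Gamma^a_d}{(n+2)_j(n'+2)_{j'}}=\frac{L_d}{d!\,j!\,(n+2)_j}.
\]

Now replace $\fq,\fq'$ by $-\fp,-\fp'$. The resulting sign $(-1)^{d+j+j'}=(-1)^{(m+m')/2}$ does not depend on $d$. Let $U_1,\dots,U_{\mathsf d_l}$ be an orthonormal basis of the spherical harmonics of degree $l$, and let $E_l=\sum_\alpha U_\alpha(u_\perp)U_\alpha(v_\perp)$. The Gegenbauer expansion of a power is
\[
\frac{(2u_\perp\cdot v_\perp)^d}{d!}=\sum_{l+2i=d}\frac{(\fp\fp')^i\,E_l}{i!\,(\eps)_l\,(\eps+l)_i}.
\]
Hence the component of $\Psi_a$ of type $(n,n',l)$, with its harmonic factor written in the underlined form, is
\[
(-1)^{(m+m')/2}\,\fp^{(m-l)/2}\fp'^{\,(m'-l)/2}\,E_l\;\frac{W(l)}{(\eps)_l}\;\bar L(l).
\]
Here $\bar L(l)$ is the average of $L_d$ under the normalized weights \eqref{eq:weight}. For $\Psi_b$ we make the symmetric choice. It gives the same expression with $W'(l)$ and $\bar R(l)$, the average of $R_d$ under the weights attached to $(n',m')$.

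Apply Lemma~\ref{lem:branch} in both variables. The signs and the factors $W$, $W'$, $(\eps)_l$ all cancel, and Lemma~\ref{lem:star} yields
\begin{equation}\label{eq:dims}
\E[\chi_c(z)\chi_c(w)]=\sum_{m,m'}\frac{n!\,n'!}{N!\,M!}\sum_{l\in I}\mathsf d_l\;\bar L(l)\circledast\bar R(l).
\end{equation}
We have $\bar L(l)=\sum_{d\in I}G(l,d)(L_d-L_{d+2})$, and similarly for $\bar R$. Also
\[
\mathsf d_l=\frac{(2\eps)_l}{l!}-\frac{(2\eps)_{l-2}}{(l-2)!},
\]
where the second term is absent for $l<2$. Summation by parts in $l$ gives \eqref{eq:formula}.

For $m=m'=0$ the term is $f(z)f(w)$, where $f=(\psi^a_{\emptyset,\emptyset,\emptyset}*\psi^b_{\emptyset,\emptyset,\emptyset})(z,1)$. Since $x^{n-i}*x^{n-k}=\frac{(n-i)!(n-k)!}{n!(n-i-k)!}x^{n-i-k}$ in $\mathcal P_n$, the polynomial $f$ is exactly $P_{N,M}$ as written in \cite[Section 1.3]{X}.
\end{proof}

\subsection{Positivity}
We show that each factor in \eqref{eq:formula} is nonnegative.

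\begin{Lemma}\label{lem:c}
We have $c(d,d')>0$ for all $\eps>0$. For $(m,m')\ne(0,0)$, the limit $\hat c(d,d')$ is finite. It is positive if $(d,d')\ne(0,0)$ or $mm'=0$.
\end{Lemma}

\begin{proof}
At $d=l+2i$, the weight \eqref{eq:weight} for $l+2$ divided by the weight for $l$ is proportional to $i/(\eps+l+i)$. This ratio increases with $d$, so $G(l+2,d)\le G(l,d)$. The same holds for $G'$. Thus every term of $c(d,d')$ is nonnegative. The term $l=\min(d,d')$ equals
\begin{equation}\label{eq:top}
\frac{(2\eps)_l}{l!}\,G(l,d)\,G'(l,d')>0.
\end{equation}

Let $\eps\to0$. For $l\ge1$ we have $(2\eps)_l/l!\sim2\eps/l$, and the weights have positive limits. For $l=0$ and $m\ge2$, the weights show that $G(0,d)=G(2,d)+O(\eps)$, and that $G(0,0)/\eps$ has a positive limit. For $m=0$ we have $G(0,0)=1$. The same statements hold for $G'$. They show that $c(d,d')=O(\eps)$, and that \eqref{eq:top} is of exact order $\eps$ in the stated cases.
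\end{proof}

\begin{Lemma}\label{lem:frame}
Let $j\ge1$, and let $\pi$ range over the matchings with $j$ pairs in a set of size $n+2j$. For a multi-affine polynomial $\phi$, let $\phi_\pi\in\mathcal P_n$ be its contraction along $\pi$, with the remaining variables identified. Let $t$ be a real linear combination of functions $\pi\mapsto\ell(\phi_\pi)$, with $\ell\in\mathcal P_n^*$. Then, for every pair $e$,
\[
\sum_{\pi\ni e}t(\pi)^2\le\frac2{n+j+1}\sum_\pi t(\pi)^2.
\]
\end{Lemma}

\begin{proof}
Identify the multi-affine polynomials with $(\R^2)^{\otimes(n+2j)}$, the monomials being orthonormal. Then $\ell(\phi_\pi)$ is the scalar product of $\phi$ with $s\prod_{\{i<k\}\in\pi}(x_i-x_k)$. Here $s\in\operatorname{Sym}^n\R^2$ represents $\ell$, and is written in the unmatched variables.

This vector is an $\mathrm{SL}_2$-equivariant function of $s$. By Schur--Weyl duality it equals $w_\pi\otimes s$, where $w_\pi$ lies in the Specht module $\mathcal S$ of shape $(n+j,j)$. So $t(\pi)=\langle w_\pi,\hat\phi\rangle$ for some $\hat\phi\in\mathcal S$.

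The symmetric group permutes the $w_\pi$ transitively up to sign, and $\mathcal S$ is absolutely irreducible. By Schur's lemma, $\sum_\pi w_\pi w_\pi^{\mathsf T}$ is a scalar. Taking traces, this scalar is $\|w_\pi\|^2$ times
\[
\frac{\#\{\pi\}}{\dim\mathcal S}=\frac{(n+j+1)!}{2^j\,(n+1)!}.
\]
The $w_\pi$ with $\pi\ni e$ span a copy of the Specht module of shape $(n+j-1,j-1)$. So $\sum_{\pi\ni e}w_\pi w_\pi^{\mathsf T}$ is the orthogonal projection onto this copy, multiplied by the same scalar with $j$ replaced by $j-1$. The ratio of the two scalars is $2/(n+j+1)$.
\end{proof}

\begin{prop}\label{prop:mono}
For $d\in I$, we have $L_d-L_{d+2}\succeq0$ and $R_d-R_{d+2}\succeq0$.
\end{prop}

\begin{proof}
This is clear if $d+2\notin I$, so assume $j,j'\ge1$. Fix a linear functional $\ell$ on $\mathcal P_n\otimes\mathcal P_{n'}$. If $e=\{i,k\}$ belongs to both $\pi$ and $\pi'$, then
\begin{equation}\label{eq:double}
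\psi^a_{S,\pi,\pi'}=-(X_i+X_k)\,\psi^a_{S\cup e,\ \pi\setminus e,\ \pi'\setminus e}.
\end{equation}
Use $(X_i+X_k)^2\ge4X_iX_k$, and then Lemma~\ref{lem:frame} in the variables $y$:
\[
4\binom{d+2}2\Gamma^a_{d+2}(\ell,\ell)\le\sum_{S,\pi}X_S\sum_{e\in\pi}\ \sum_{\pi'\ni e}\ell(\psi^a_{S,\pi,\pi'})^2\le\frac{2j}{n'+j'+1}\,\Gamma^a_d(\ell,\ell).
\]
By the definition of $L_d$, this says $L_{d+2}(\ell,\ell)\le L_d(\ell,\ell)$. For $\vec b$, sum first over $e\in\pi'$ and apply Lemma~\ref{lem:frame} in the variables $x$. The last constant becomes $2j'/(n+j+1)$, which gives the claim for $R$.
\end{proof}

\subsection{The range of the covariance}
The next proposition contains Theorem~\ref{thm:psd}.

\begin{prop}\label{prop:range}
For every $\theta>0$, the kernel $\Cov_\theta=\Cov(\chi_c(z),\chi_c(w))$ is positive semidefinite with range $\mathcal V$. The same holds for $\Sigma=\lim_{\theta\to\infty}\theta\Cov_\theta$.
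\end{prop}

\begin{proof}
Positivity follows from Theorem~\ref{thm:formula}, Lemma~\ref{lem:c} and Proposition~\ref{prop:mono}. Since all $c(d,d')$ are positive, $\ran\Cov_\theta$ does not depend on $\theta$, and it contains $\ran\Sigma$.

At $\theta=1$ we have actual complex matrices $C=A+B$. There $\operatorname{rank}C\le\rho_a+\rho_b$ and $\operatorname{rank}(CC^*-AA^*)\le2\rho_b$. So $F$ always divides $\chi_c$, and $\ran\Cov_1\subset\mathcal V$. It remains to show that $\dim\ran\Sigma\ge N-\deg F$. This is trivial if $\rho_b=0$, so let $\rho=\rho_b\ge1$.

The tensor $L_d$ is the sum of the differences $L_k-L_{k+2}$ with $k\ge d$, and similarly for $R$. By Lemma~\ref{lem:c}, $\ran\Sigma$ therefore contains $\ran(\Gamma^a_d\circledast\Gamma^b_{d'})$ if $(d,d')\ne(0,0)$, and also if $m>0=m'$.

Call $T\subset[N]$ \emph{admissible} for $\vec a$ if at least half of the $X_i$ with $i\in T$ are nonzero. Put $m=|T|$ and
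\[
\chi_T(z)=\prod_{i\notin T}(z-X_i),\qquad\phi^a_T=y^{M-N}\chi_T(xy).
\]
Match each zero entry of $T$ with a nonzero one, and let $S$ be the rest of $T$. By \eqref{eq:double}, $\phi^a_T\in\ran\Gamma^a_{|S|}$ for $m'=m$. If $S=\emptyset$, contracting in $x$ only shows also that $y^{m/2}\phi^a_T\in\ran\Gamma^a_0$ for $m'=0$.

Let $1\le m\le\min(N,2\rho)$. Then there exist sets $T$ and $T'$ of size $m$ that are admissible for $\vec a$ and $\vec b$ respectively. If one of them has more than half of its entries nonzero, $\ran\Sigma$ contains $(\phi^a_T*\phi^b_{T'})(z,1)$. Otherwise it contains $(y^{m/2}\phi^a_T*y^{m/2}\phi^b_{T'})(z,1)$. In both cases we obtain a polynomial of degree exactly $N-m$. If $2\rho\ge N$, all degrees below $N$ occur and we are done.

Suppose $2\rho<N$. Take $m=2\rho$, and let $T'$ contain all nonzero entries of $\vec b$. Then $\phi^b_{T'}=x^{N-m}y^{M-m}$ is the unit for $*$. If more than half of the entries of $T$ are nonzero, the polynomial obtained above is $\chi_T$. If exactly half are, it is a nonzero multiple of $\partial_y^\rho\bigl(y^{M-N+\rho}\chi_T(zy)\bigr)|_{y=1}$, which vanishes at $0$ to the same order as $\chi_T$.

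Remove the roots of $F$ from the multiset $X$, and list the remaining $k=N-\deg F$ entries in decreasing order. Each positive value occurs at most $2\rho$ times, zero occurs at most $\rho$ times, and $k\ge2\rho$. Let $T$ run through the $k-m+1$ windows of $m$ consecutive entries. All are admissible, and only the last can consist half of zeros. At the final entry of a window, the corresponding polynomial vanishes to a lower order than the polynomials of all earlier windows. These $k-m+1$ polynomials of degree $N-m$ are therefore linearly independent. Together with the polynomials of degrees $N-m+1,\dots,N-1$, they give $k$ independent elements of $\ran\Sigma$.
\end{proof}

\section{Gaussian fluctuations in low temperature}\label{sec:low}
In this section $N,M,\vec a,\vec b$ are fixed, and the constants $C$ depend only on them.

\subsection{Order of the cumulants}
Call a formal power series \emph{regular} if its coefficients are rational functions of $\eps$ with no pole at $\eps=0$. Call it \emph{invariant} if it is a symmetric series in $x_1^2,\dots,x_N^2$.

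\begin{prop}\label{prop:order}
For symmetric polynomials $f_1,\dots,f_r$, the quantity $\theta^{r-1}\kappa_r(f_1(c^2),\dots,f_r(c^2))$ is regular.
\end{prop}

\begin{proof}
If $S$ is invariant, then $e^{-\theta S}T_ie^{\theta S}=T_i+\partial_iS$. Hence
\begin{equation}\label{eq:wkb}
\mathcal H_f(S):=e^{-\theta S}H_fe^{\theta S}=f\bigl((T_1+\partial_1S)^2,\dots,(T_N+\partial_NS)^2\bigr)\,1.
\end{equation}
Each Taylor coefficient of $\mathcal H_f(S)$ is a polynomial in $\eps$ and in finitely many Taylor coefficients of $S$.

Write $H_k=H_{e_k}$ for $1\le k\le N$. The parts of $\mathcal H_{e_k}(S)$ that are linear and quadratic in $S$ are
\[
\theta H_kS\qquad\text{and}\qquad\theta^2\bigl(\tfrac12H_k(S^2)-S\,H_kS\bigr).
\]
Both are polynomial in $\eps$. So $V_k=(\theta H_k)|_{\eps=0}$ is well defined on invariant polynomials, and it is a derivation. It lowers the degree by $2k$, so $V_ke_l(x^2)=0$ for $l<k$.

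Evaluating \eqref{eq:eigen} at $x=0$ and using \eqref{eq:bessel}, we get $H_ke_k(x^2)=4^k\tau_{(1^k)}/b_{(1^k)}$. Since $b_{(1^k)}=k!/(\eps)_k$, it follows that $V_ke_k(x^2)=4^k\tau_{(1^k)}/k\ne0$. The matrix $(V_ke_l)$ is thus triangular with nonzero constant diagonal. Hence only the constants are killed by all the $V_k$.

We claim that $S_a=\eps\log B(\vec a,\theta x)$ is regular. Write $S_a=\sum_{n\ge1}S_n$, with $S_n$ homogeneous of degree $2n$. By \eqref{eq:eigen}, $\mathcal H_{e_k}(S_a)=e_k(X)$. In degree $2(n-k)$, this equation expresses $\theta H_kS_n$ polynomially through $\eps$ and $S_1,\dots,S_{n-1}$. By induction, $\theta H_kS_n$ is regular for every $k$. If $S_n$ had a pole at $\eps=0$, its leading Laurent coefficient would be a nonconstant polynomial killed by all the $V_k$. This proves the claim.

Now define a formal series $S(t,x)$ by
\[
e^{\theta S}=\exp\Bigl(\theta\sum_it_iH_{f_i}\Bigr)e^{\theta(S_a+S_b)}.
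\]
It is invariant, it equals $S_a+S_b$ at $t=0$, and $\partial_{t_i}S=\mathcal H_{f_i}(S)$. By \eqref{eq:wkb} and induction on the degree in $t$, it is regular. By \eqref{eq:def} and \eqref{eq:eigen},
\[
e^{\theta S(t,0)}=\E\exp\Bigl(\theta\sum_it_if_i(c^2)\Bigr)
\]
as formal series in $t$. So the coefficient of $t_1\cdots t_r$ in $S(t,0)$ is $\theta^{r-1}\kappa_r$.
\end{proof}

\subsection{Bounds for moments of high order}
Let $\Omega_r=\{\eps\in\C:0<|\eps|\le1/(2r)\}\cup(0,1]$.

\begin{Lemma}\label{lem:bound}
For $\eps\in\Omega_r$ and $k_1,\dots,k_r\in[N]$, we have $|\E[e_{k_1}(c^2)\cdots e_{k_r}(c^2)]|\le C^r$.
\end{Lemma}

\begin{proof}
Write $e_{k_1}\cdots e_{k_r}=\sum_{\lambda\subset(r^N)}A_\lambda P_\lambda$ in $N$ variables, and apply \eqref{eq:mom}. The number of terms is polynomial in $r$, so it suffices to bound each factor by $C^r$.

\emph{The $A_\lambda$ and the coefficients of $P_\lambda$ in at most $2N$ variables.} By the Pieri and tableau formulas, each of these is a sum of products of at most $Cr$ factors $(l+k\eps)^{\pm1}$. Here $l\ge0$ and $0\le k\le r$ are integers, not both zero.

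For $\eps>0$ all these numbers are nonnegative. Evaluating at $(1,\dots,1)$ gives $A_\lambda\le2^{Nr}$. Since $e_{\lambda'}$ is $P_\lambda$ plus a nonnegative combination of other Jack polynomials, we also get $P_\lambda(1^{2N})\le e_{\lambda'}(1^{2N})\le4^{Nr}$. For complex $|\eps|\le1/(2r)$, replacing $\eps$ by $|\eps|$ changes the modulus of each factor by a ratio of at most $3$. So these bounds persist up to a factor $C^r$. They also bound $P_\mu(X)$ and $P_\nu(Y)$.

\emph{The $f^\lambda_{\mu\nu}$.} Regard $X,Y$ as variables. Then $P_\lambda(X,Y)$ is a polynomial of degree at most $r$ in $e_1(X),\dots,e_N(X)$, and likewise in the $e_k(Y)$. On the torus $|e_k(X)|=|e_k(Y)|=1$, all $|X_i|,|Y_i|$ are at most $2$. By Cauchy's estimate, the coefficients of this polynomial are at most $C^r$. Expanding its monomials in Jack polynomials, as above, gives $|f^\lambda_{\mu\nu}|\le C^r$.

\emph{The ratio $\tau_\lambda/(\tau_\mu\tau_\nu)$.} If $|\eps|\le1/(2r)$, each box factor has modulus between $\frac12$ and $M+1$. If $0<\eps\le1$, the factor of the box $(i,j)$ lies between $\frac j{2r}(1+\eps r)$ and $M(1+\eps r)$. Since $r!/r^r\ge e^{-r}$, it follows that $\tau_\lambda$ is within a factor $C^r$ of $(1+\eps r)^{2|\lambda|}$. The same holds for $\mu$ and $\nu$, and $|\lambda|=|\mu|+|\nu|$.
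\end{proof}

\begin{prop}\label{prop:quant}
For $\theta\ge1$ and $r\ge2$, the coordinates of $\xi$ satisfy
\[
|\E[\xi_{k_1}\cdots\xi_{k_r}]|\le(Cr)^{r/2},\qquad|\kappa_r(\xi_{k_1},\dots,\xi_{k_r})|\le C^r\,r!\,r^r\,\theta^{1-r/2}.
\]
\end{prop}

\begin{proof}
Consider a centered moment $\mu$ and a joint cumulant $\kappa$, both of order $r$, of the $e_k(c^2)$. By Lemma~\ref{lem:bound}, $|\mu|\le C^r$ and $|\kappa|\le C^rr!$ on $\Omega_r$. Being rational, both are holomorphic on the disc $|\eps|\le1/(2r)$.

By Proposition~\ref{prop:order}, $\kappa$ vanishes at $\eps=0$ to order at least $r-1$. The moment $\mu$ is a sum of products of cumulants over set partitions without singletons, so it vanishes to order at least $r/2$. The Schwarz lemma gives
\[
|\mu|\le C^r(2r\eps)^{r/2},\qquad|\kappa|\le C^rr!\,(2r\eps)^{r-1}
\]
for $0<\eps\le1/(2r)$. For $1/(2r)\le\eps\le1$ these bounds are weaker than the ones we started from. Multiplying by $\theta^{r/2}$ finishes the proof.
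\end{proof}

\subsection{Proofs of the limit theorems}

\begin{proof}[Proof of Theorem~\ref{thm:clt}]
By Proposition~\ref{prop:range}, there is a centered Gaussian vector $Z$ with covariance $\Sigma$, and its support is $\mathcal V$. The vector $\xi$ has mean zero, and its covariance tends to $\Sigma$. Its cumulants of order $r\ge3$ are $O(\theta^{1-r/2})$. Hence all moments converge. By Proposition~\ref{prop:quant}, the $r$th term of $\sum_r\E(t\cdot\xi)^r/r!$ is at most $(C|t|\sqrt r)^r/r!$, uniformly in $\theta\ge1$. Dominated convergence gives the statement about Laplace transforms.
\end{proof}

For the next proof, let $Z$ be a standard Gaussian vector in $\R^N$, and write $\|g\|_s=(\E|g(Z)|^s)^{1/s}$. We use two known inequalities for polynomials $g$ of degree at most $n$:
\begin{equation}\label{eq:freud}
\|\partial_kg\|_1\le C\sqrt n\,\|g\|_1,\qquad\|g\|_2\le3^n\|g\|_1.
\end{equation}
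The first is Freud's inequality \cite{F}, see also \cite{EI}, applied in one variable with the others fixed. The second follows from the hypercontractive bound $\|g\|_4\le3^{n/2}\|g\|_2$ \cite[Chapter 5]{J} and H\"older's inequality.

\begin{proof}[Proof of Theorem~\ref{thm:relative}]
Since $F=1$, a fixed linear change of coordinates makes $Z$ standard. The covariance of $\xi$ is rational in $\eps$, so it is then $\mathrm{Id}+O(\theta^{-1})$. Put $\omega=n^{3/2}\theta^{-1/2}\le\eta^{3/2}$.

(a) For $\deg g\le n$, the definition of cumulants gives $\E g(\xi)=\E\,(e^{\mathcal D}g)(Z)$, where
\[
\mathcal D=\frac12\sum_{i,k}\bigl(\kappa_2(\xi_i,\xi_k)-\mathbf 1_{i=k}\bigr)\partial_i\partial_k+\sum_{r=3}^n\frac1{r!}\sum_{k_1,\dots,k_r}\kappa_r(\xi_{k_1},\dots,\xi_{k_r})\,\partial_{k_1}\cdots\partial_{k_r}.
\]
Equip the polynomials of degree at most $n$ with the norm $\|\cdot\|_1$. By \eqref{eq:freud} and Proposition~\ref{prop:quant},
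\[
\|\mathcal D\|\le\frac{Cn}\theta+\theta\sum_{r=3}^n\Bigl(Cr\sqrt{n/\theta}\Bigr)^r\le C\omega+C^3\omega\sum_{r\ge3}r^3(C\omega)^{r-3}.
\]
Here we used that $r\sqrt{n/\theta}\le\omega$ for $r\le n$. For small $\eta$ this gives $\|e^{\mathcal D}-1\|\le C'\omega$, which is (a).

(b) Let $\mathcal B$ be the ball of radius $C_1\sqrt n$ in $\R^N$. By the Cauchy--Schwarz inequality and \eqref{eq:freud}, we can fix $C_1$ so that $\E[|g(Z)|\mathbf 1_{Z\notin\mathcal B}]\le\frac14\|g\|_1$ whenever $\deg g\le n$. Take $\eta$ so small that the factor in (a) is at most $\frac14$. Then
\[
\bigl|\E g(\xi)-\E[g(Z)\mathbf 1_{Z\in\mathcal B}]\bigr|\le\tfrac12\|g\|_1\le\tfrac23\,\E[|g(Z)|\mathbf 1_{Z\in\mathcal B}].
\]
By the Hahn--Banach theorem, there is a function $h$ on $\mathcal B$ with $|h|\le\frac23$ such that
\[
\E g(\xi)=\E\bigl[g(Z)(1+h(Z))\mathbf 1_{Z\in\mathcal B}\bigr]\qquad\text{whenever }\deg g\le n.
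\]
Taking $g=1$ shows that the right side is integration against a probability measure on $\mathcal B$.

For $v\in\mathcal B$, the coefficients of $P_{N,M}+v/\sqrt\theta$ are within $C\sqrt{n/\theta}\le C\omega$ of those of $P_{N,M}$. So, for small $\eta$, this polynomial has distinct positive roots. Let $\nu$ be the law of its roots. A symmetric polynomial of degree at most $n$ in each variable is a polynomial of degree at most $n$ in $e_1,\dots,e_N$. Hence $\nu$ has the required moments.
\end{proof}

\section{A match of fluctuations in high and low temperature}\label{sec:dual}

\begin{proof}[Proof of Theorem~\ref{thm:dual}]
Treat $\eps,N,M$ as indeterminates. Let $\Lambda$ be the algebra of symmetric functions, and define a linear map $\mathcal M_{\eps,N,M}\colon\Lambda\to\Lambda\otimes\Lambda$ by the right side of \eqref{eq:mom}. For integers $M\ge N\ge\deg f$, we have $\E f(c^2)=(\mathcal M_{\eps,N,M}f)(X,Y)$. Define $K$ as $\eps^{1-r}$ times the joint cumulant of $p_{k_1},\dots,p_{k_r}$ with respect to $\mathcal M_{\eps,N,M}$. This gives the first equality in \eqref{eq:dual}.

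\emph{Regularity.} Let $k=\sum_ik_i$. We can write $K=A/(\eps^sU(\eps)\Pi)$, where $A$ is a polynomial in all the variables, $U(0)\ne0$, and $\Pi$ is a product of factors $N-i+j\eps$ and $M-i+j\eps$ with $0\le i,j<k$. Take $s\ge0$ minimal, and suppose $s>0$. By Proposition~\ref{prop:order}, $A|_{\eps=0}$ vanishes for all integers $M\ge N\ge k$ and all $\vec a,\vec b$. For such $N$, the first $k$ power sums of $X$ and of $Y$ fill a set with nonempty interior. So $A|_{\eps=0}$ vanishes identically, contradicting minimality. Hence $s=0$, which is the stated regularity.

\emph{Duality.} The map $\mathcal M_{\eps,N,M}$ is the coproduct $f\mapsto f(X,Y)$, conjugated by the operator $P_\lambda\mapsto\tau_\lambda P_\lambda$. The automorphism $\varpi\colon p_k\mapsto-\eps p_k$ commutes with the coproduct, and it sends $P_\lambda(\cdot;\theta)$ to a multiple of $P_{\lambda'}(\cdot;\eps)$. Transposing the diagram gives
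\[
\tau_{\lambda'}\big|_{(\eps,N,M)\to(\theta,-\theta N,-\theta M)}=\theta^{2|\lambda|}\,\tau_\lambda.
\]
The factor $\theta^{2|\lambda|}$ cancels in the conjugation, so
\[
(\varpi\otimes\varpi)\circ\mathcal M_{\eps,N,M}=\mathcal M_{\theta,-\theta N,-\theta M}\circ\varpi.
\]
In other words, a joint moment of $r$ power sums at $(\eps,N,M;p^a,p^b)$ equals $(-\eps)^r$ times the same moment at $(\theta,-\theta N,-\theta M;-\theta p^a,-\theta p^b)$. The same relation then holds for cumulants. This gives
\[
\kappa_r=(-\eps)^r\,\theta^{r-1}K(\theta,-\theta N,-\theta M;-\theta p^a,-\theta p^b),
\]
which is the second equality in \eqref{eq:dual}. Both limits follow from the regularity of $K$ at $(0,N,M)$ and at $(0,-\gamma,-q\gamma)$.
\end{proof}

\begin{ex}
For $r=1$ and $k_1=2$,
\[
K=p_2^a+p_2^b+\frac{2(N+M-1+\eps)}{NM}\,p_1^ap_1^b.
\]
In high temperature the coefficient of $m_1^am_1^b$ becomes $2\bigl(1+\frac{\gamma+1}{q\gamma}\bigr)$, in agreement with the fourth $q$-$\gamma$ cumulant of \cite[Section 5.2]{X}. For $r=2$ and $k_1=k_2=1$ we have $K=2p_1^ap_1^b/(NM)$. So $\theta\kappa_2$ equals this quantity in low temperature, while $N^{-1}\kappa_2\to2m_1^am_1^b/(q\gamma)$ in high temperature.
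\end{ex}

\end{document}
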